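\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,enumerate,fullpage,hyperref}

\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\F}{\mathcal F_\infty}
\newcommand{\T}{\mathcal T}
\newcommand{\cS}{\mathcal S}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\dsk}{d_{\mathrm{SK}}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\title{On the optimal Gaussian approximation of the complexity of the QuickSelect algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

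\begin{document}

\begin{abstract}
Let $S_{\alpha,n}$ be the number of key comparisons used on $n$ random keys by QuickVal, the variant of QuickSelect that searches for a quantile $\alpha\in[0,1]$, and let $S_\alpha=\lim S_{\alpha,n}/n$. Ischebeck and Neininger proved that $(S_{\alpha,n}-nS_\alpha)/\sqrt n$ converges in distribution in $D[0,1]$ to a mixture of Gaussian processes.

We strengthen this to a strong approximation and find its optimal error, including the constant. Among all processes $G$ having the limiting Gaussian law conditionally on the pivots, the smallest attainable size of $\sup_\alpha|S_{\alpha,n}-nS_\alpha-\sqrt n\,G_\alpha|$ is $(\frac1{16}+o(1))(\log n)^2/\log\log n$ in probability. We also obtain the exact order of this error in every $L_p$, an almost sure conditional functional limit law with a rate, and a law of the iterated logarithm.
\end{abstract}

\maketitle

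\section{Introduction and results}

QuickSelect, published by Hoare \cite{Ho} under the name FIND, determines the key of a prescribed rank in a list. It compares one key, the pivot, with all the others, and continues with the smaller or the larger keys, whichever group contains the key sought. We use the usual model: the keys $U_1,U_2,\dots$ are independent and uniform on $[0,1]$, and the pivot of a sublist is its earliest key. The companion algorithm QuickVal \cite{VCFF,FN} is given a value $\alpha\in[0,1]$ instead of a rank. It keeps the keys on the same side of the pivot as $\alpha$, until none is left.

We follow the notation of \cite{FN,IN}. The nodes of the infinite binary tree are the words $\phi\in\{0,1\}^*$, the root is $\epsilon$, and $|\phi|$ is the depth. We write $\phi\preceq\psi$ if $\phi$ is a prefix of $\psi$, and $\phi\prec\psi$ if it is a proper prefix. Starting from $L_\epsilon=0$ and $R_\epsilon=1$, put
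\[
\tau_\phi:=\inf\{i: L_\phi<U_i<R_\phi\},\quad L_{\phi0}:=L_\phi,\quad R_{\phi0}:=L_{\phi1}:=U_{\tau_\phi},\quad R_{\phi1}:=R_\phi .
\]
Let $A_\phi:=[L_\phi,R_\phi)$, with the point $1$ added if $R_\phi=1$, and let $I_\phi$ be its length. The $\sigma$-algebra $\F:=\sigma(I_\phi:\phi\in\{0,1\}^*)$ records the pivot of every node, but not the arrival times $\tau_\phi$. Let $\phi(\alpha,k)$ be the node of depth $k$ whose interval contains $\alpha$. The number of key comparisons of QuickVal on $U_1,\dots,U_n$ is
\[
S_{\alpha,n}:=\sum_{k\ge0}S_{\phi(\alpha,k),n},\qquad S_{\phi,n}:=\#\{i:\tau_\phi<i\le n,\ U_i\in A_\phi\}.
\]

The first-order behaviour is described by the process $S_\alpha:=\sum_{k\ge0}I_{\phi(\alpha,k)}$. Gr\"ubel and R\"osler \cite{GR} obtained it as the functional limit for FIND, and Fill and Nakama \cite{FN} proved that $S_{\alpha,n}/n\to S_\alpha$ almost surely. For fixed $\alpha$, Fill and Matterer \cite{FM} showed that
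\[
G_{\alpha,n}:=\frac{S_{\alpha,n}-nS_\alpha}{\sqrt n}
\]
has a mixed normal limit, with convergence of moments. Ischebeck and Neininger \cite[Theorem 1.1]{IN}, see also \cite{IN2}, proved the functional limit law
\begin{equation}\label{fclt}
G_n:=(G_{\alpha,n})_{\alpha\in[0,1]}\overset{d}{\longrightarrow}G_\infty\quad\text{in }(D[0,1],\dsk),
\end{equation}
where $\dsk$ is the Skorokhod metric. Given $\F$, the process $G_\infty$ is centred Gaussian with covariance
\[
\Sigma_{\alpha,\beta}=\Cov\big(J(V,\alpha),J(V,\beta)\mid\F\big),\qquad J(\alpha,\beta):=\sup\{k:\phi(\alpha,k)=\phi(\beta,k)\},
\]
where $V$ is uniform on $[0,1]$ and independent of the keys. We are not aware of any rate of convergence for \eqref{fclt} in the literature.

We call a c\`adl\`ag process $G$, defined on a probability space carrying the keys, a \emph{version of $G_\infty$} if its conditional law given $\F$ is this Gaussian law. Apart from that, its dependence on the keys is arbitrary. Every Brownian bridge $B$ independent of $\F$ yields a version, namely
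\[
G^B_\alpha:=\sum_{k\ge0}B(A_{\phi(\alpha,k)}),\qquad B(A_\phi):=B(R_\phi)-B(L_\phi).
\]
By the transfer theorem \cite[Theorem 6.10]{Ka}, every version has this form on an extended probability space. We write $\|\cdot\|$ for the supremum norm in $\alpha$. Since $I_\phi$ is a product of $|\phi|$ independent uniform variables, we have for $p>2$
\begin{equation}\label{moments}
\E\max_{|\phi|=k}I_\phi^p\le\Big(\frac2{1+p}\Big)^k,\qquad \E\max_{|\phi|=k}|B(A_\phi)|^p\le c_p\Big(\frac2{1+p/2}\Big)^k .
\end{equation}
So the series for $S$ and $G^B$ converge uniformly, and $\|S\|$ and $\|G^B\|$ have moments of all orders.

\subsection{Results}
The object of this paper is the remainder in the second-order expansion of the complexity. For a version $G$ of $G_\infty$ put
\[
\Delta_n(G):=\big(S_{\alpha,n}-nS_\alpha-\sqrt n\,G_\alpha\big)_{\alpha\in[0,1]}=\sqrt n\,(G_n-G),
\qquad r_n:=\frac{(\log n)^2}{\log\log n}.
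\]

\subsubsection{The optimal coupling error}
Our main result determines how small this remainder can be made.

\begin{theorem}\label{main}
There is an absolute constant $C$ such that the following holds with $\varepsilon_n:=C\log\log\log n/\log\log n$, as $n\to\infty$.
\begin{enumerate}[(i)]
\item There are versions $G^{(n)}$ of $G_\infty$ with
\[
\PP\Big(\|\Delta_n(G^{(n)})\|\le\big(\tfrac1{16}+\varepsilon_n\big)r_n\Big)\to1 .
\]
\item Every sequence of versions $G^{(n)}$ of $G_\infty$ satisfies
\[
\PP\Big(\|\Delta_n(G^{(n)})\|\ge\big(\tfrac1{16}-\varepsilon_n\big)r_n\Big)\to1 .
\]
\end{enumerate}
\end{theorem}

Since $\dsk(G_n,G)\le\|\Delta_n(G)\|/\sqrt n$, part (i) contains \eqref{fclt}.

\begin{remark}
The optimal error exceeds the order $\log n$ of the Koml\'os--Major--Tusn\'ady approximation \cite{KMT} of the empirical process. The reason is that the tree contains runs of order $\log n/\log\log n$ pivots which hardly shrink the interval, and along such a run the same counting error is incurred again and again. These runs also govern the right tail of the worst-case limit $\|S\|$, see Devroye \cite{De} and P{\l}echa \cite{Pl}. Informally, a run of $y\log n/\log\log n$ pivots has probability $n^{-y}$, which leaves room for a counting error of $\frac12(1-y)\log n$. The product is largest for $y=\frac12$, where it equals $r_n/8$. Errors of this size have only one sign, and recentring them halves the constant.
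\end{remark}

\begin{remark}
The theorem is also a statement about the variant of FIND in \cite[Corollary 1.5]{IN}. For $0\le k\le n$ let $C_n(k)$ be the value of $S_{\alpha,n}$ when exactly $k$ of the $n$ keys are at most $\alpha$, and put $C_n(n+1):=C_n(n)$. Let $\Lambda_n$ be an increasing bijection of $[0,1]$ sending $k/(n+1)$ to the key of rank $k$. Then
\[
\|\Delta_n(G)\|=\sup_{t\in[0,1]}\big|C_n(\lfloor t(n+1)\rfloor)-nS_{\Lambda_n(t)}-\sqrt n\,G_{\Lambda_n(t)}\big| .
\]
\end{remark}

\subsubsection{Rates of convergence}
At the price of a larger constant, the exceptional probability can be made smaller than any power of $n$.

\begin{theorem}\label{tail}
There are versions $G^{(n)}$ of $G_\infty$ with the following property. For every $s\ge1$ there is a constant $C_s$ such that $\PP(\|\Delta_n(G^{(n)})\|>C_sr_n)=O(n^{-s})$.
\end{theorem}

\begin{corollary}\label{rates}
Let $1\le p<\infty$.
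\begin{enumerate}[(i)]
\item The infimum of $(\E\|G_n-G\|^p)^{1/p}$ over all versions $G$ is of exact order $r_n/\sqrt n$. In particular, $\E\|G_n\|^p\to\E\|G_\infty\|^p$.
\item Almost surely, the Prokhorov distance on $(D[0,1],\dsk)$ between $\mathcal L(G_n\mid\F)$ and $\mathcal L(G_\infty\mid\F)$ is $O(r_n/\sqrt n)$.
\item The Wasserstein distance of order $p$ on $(D[0,1],\dsk)$ between $\mathcal L(G_n)$ and $\mathcal L(G_\infty)$ is at least $2\log n/\sqrt n$ and at most $O(r_n/\sqrt n)$.
\end{enumerate}
\end{corollary}

\begin{remark}
Theorem \ref{main}(ii) concerns the supremum norm, with the Gaussian process built on the same pivots as $S$. The distance in Corollary \ref{rates}(iii) allows both a time change and different pivots. We determine it only up to a factor $\log n/\log\log n$.
\end{remark}

\subsubsection{Almost sure behaviour}
The couplings above depend on $n$. One step of their analysis also gives a single coupling for all $n$, for which we claim no optimality.

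\begin{theorem}\label{lil}
On a suitable probability space there are independent Brownian bridges $B_1,B_2,\dots$, independent of $\F$, such that almost surely
\[
\sup_{\alpha\in[0,1]}\Big|S_{\alpha,n}-nS_\alpha-\sum_{i=1}^nG^{B_i}_\alpha\Big|=O\big((\log n)^3\big).
\]
Consequently, $\limsup_{n}\|G_n\|/\sqrt{2\log\log n}=\sup_\alpha\Sigma_{\alpha,\alpha}^{1/2}$ almost surely.
\end{theorem}

\section{Proofs}
Section \ref{s:quant} contains a quantile inequality, and Section \ref{s:pert} recalls the perturbation of the data from \cite{IN}. In Section \ref{s:heavy} we group the long runs of pivots into blocks. Section \ref{s:red} reduces $\Delta_n$ to a sum of counting errors along a path. The coupling is constructed in Section \ref{s:coup}, which proves Theorem \ref{tail}. Sections \ref{s:up} and \ref{s:low} prove the two parts of Theorem \ref{main}, and Section \ref{s:rest} proves the remaining statements.

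Coupling by successive binomial splits goes back to \cite{KMT}, see also \cite{BM}. Its analysis by Haar expansions is due to Koltchinskii \cite{Ko} and Rio \cite{Ri}. Cattaneo and Yu \cite{CY} allow split probabilities bounded away from $0$ and $1$. Here the extremely unbalanced splits produce the leading term, so we adapt the order of the splits to the tree.

Throughout, $n$ is large, $s\ge1$ is fixed, and
\begin{gather*}
\ell:=\log n,\qquad \ell_2:=\log\ell,\qquad \ell_3:=\log\ell_2,\\
\mu:=\lceil\ell/\ell_2^2\rceil,\qquad M:=\ell_2^4,\qquad K:=\lceil24s\ell\rceil,\qquad m_0:=\lceil20s\ell_2\rceil .
\end{gather*}
Thus $m_0\mu=O(\ell/\ell_2)$, and $\mu\ell$ and $(m_0\mu)^2$ are both $O(r_n/\ell_2)$. Constants in $O$-terms are deterministic and depend only on $s$. An event is \emph{almost certain} if it has probability $1-O(n^{-s})$. For Theorem \ref{main} we take $s=1$.

\subsection{On the quantile coupling of the binomial distribution}\label{s:quant}
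Let $\Phi$ be the standard normal distribution function. For $N\in\mathbb N_0$, $p=1-q\in(0,1)$ and $\xi\in\mathbb R$ put
\[
X_{N,p}(\xi):=\min\{k:\PP(\mathrm{Bin}(N,p)\le k)\ge\Phi(\xi)\}.
\]
Let $H(x,p):=x\log(x/p)+(1-x)\log((1-x)/q)$, and for $y\in[0,N]$ let $z(y):=\sgn(y-Np)\sqrt{2NH(y/N,p)}$. Zubkov and Serov \cite{ZS}, building on Alfers and Dinges \cite{AD}, proved that
\begin{equation}\label{zs}
\PP(\mathrm{Bin}(N,p)\le k-1)\le\Phi(z(k))\le\PP(\mathrm{Bin}(N,p)\le k),\qquad k=1,\dots,N-1 .
\end{equation}
We need the following consequence. For $p=\frac12$ it is Tusn\'ady's inequality, see \cite{BM,CP}.

\begin{lemma}\label{tus}
For all $N$, $p$ and $\xi$,
\[
-1-\frac p4\xi^2\le X_{N,p}(\xi)-Np-\sqrt{Npq}\,\xi\le1+\frac q4\xi^2 .
\]
\end{lemma}

\begin{proof}
Assume $N\ge1$. Let $y\in[0,N]$ solve $z(y)=\xi$, with $y:=0$ if $\xi<z(0)$ and $y:=N$ if $\xi>z(N)$. By \eqref{zs}, for $1\le k\le N-1$ we have $X_{N,p}(\xi)\le k$ if $\xi\le z(k)$, and $X_{N,p}(\xi)\ge k$ if $\xi>z(k)$. Hence $|X_{N,p}(\xi)-y|\le1$.

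Let $\xi\ge0$ and $\Lambda(\theta):=\log(q+pe^\theta)-p\theta$. For $x\ge0$ we have $H(p+x,p)=\sup_{\theta>0}(\theta x-\Lambda(\theta))$, the value being $\infty$ for $x>q$. Therefore
\begin{equation}\label{dual}
y-Np=\inf_{\theta>0}\frac{N\Lambda(\theta)+\xi^2/2}{\theta}.
\end{equation}
Bernstein's bound $\Lambda(\theta)\le pq\theta^2/(2-2q\theta/3)$, valid for $\theta<3/q$, and the substitution $u=1/\theta-q/3$ give
\[
y-Np\le\inf_{u>0}\Big(\frac{Npq}{2u}+\frac{\xi^2u}2\Big)+\frac q6\xi^2=\sqrt{Npq}\,\xi+\frac q6\xi^2 .
\]
In the other direction,
\[
\Lambda'(\theta)=\frac{pq}{p+(e^\theta-1)^{-1}}\ge\frac{pq}{p+(\theta+p\theta^2/4)^{-1}}=\frac{d}{d\theta}\,\frac{pq\theta^2}{2+p\theta}.
\]
So $\Lambda(\theta)\ge pq\theta^2/(2+p\theta)$, and \eqref{dual} with $u=1/\theta+p/2$ gives $y-Np\ge\sqrt{Npq}\,\xi-p\xi^2/4$. For $\xi<0$, apply these two bounds to $N-y$, with $p$ and $q$ exchanged.
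\end{proof}

\subsection{Perturbation of the data}\label{s:pert}
Ischebeck and Neininger \cite[Section 2.2]{IN} resample each key inside the interval of the node it occupies, and obtain a uniform sample independent of $\F$. We run their construction backwards, as in the trickle-down description of binary search trees \cite{EGW}.

Let $(\eta_\phi)$ be independent and uniform on $[0,1]$, and define the intervals by $I_{\phi0}=\eta_\phi I_\phi$. Let $\widetilde U_1,\widetilde U_2,\dots$ be uniform and independent of each other and of $(\eta_\phi)$. Let $\phi_i$ be the first node on the path of $\widetilde U_i$ that is not among $\phi_1,\dots,\phi_{i-1}$, and put $U_i:=R_{\phi_i0}$.

\begin{lemma}\label{pert}
The $U_i$ are independent and uniform, they generate the given intervals, and $\tau_{\phi_i}=i$. Given $\F$, the points $Y_\phi:=\widetilde U_{\tau_\phi}$ are independent, and $Y_\phi$ is uniform on $A_\phi$.
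\end{lemma}

\begin{proof}
Condition on $\widetilde U_j$, $\phi_j$ and $\eta_{\phi_j}$ for $j<i$. The intervals of the $i$ external nodes are then known and partition $[0,1]$, and all other ratios are still independent and uniform. The node $\phi_i$ is an external node chosen with probability equal to its length, and $U_i$ is uniform on $A_{\phi_i}$. Hence $U_i$ is uniform on $[0,1]$ and is inserted at $\phi_i$. Almost surely every node is eventually occupied. Finally, given $\F$, prescribing the sequence $(\phi_i)$ amounts to prescribing $\widetilde U_i\in A_{\phi_i}$ for all $i$. This gives the last claim.
\end{proof}

From now on the keys are given in this way. By the transfer theorem this is no restriction.

\subsection{Heavy nodes and blocks}\label{s:heavy}
Let $\T:=\{\phi:nI_\phi>1\}$, an almost surely finite tree. Let $\partial\T$ be the set of nodes outside $\T$ whose parent is in $\T$. The intervals $A_c$, $c\in\partial\T$, are called \emph{cells}; they partition $[0,1]$. Let $\psi(\alpha)$ be the last node of $\T$ on the path of $\alpha$.

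By \eqref{moments} with $p=2$, where the first bound remains valid, $\PP(\max_{|\phi|=k}I_\phi>e^{-k/8})\le(\frac23e^{1/4})^k\le e^{-k/7}$. So it is almost certain that
\begin{equation}\label{depth}
\max_{|\phi|=k}I_\phi\le e^{-k/8}\quad\text{for all }k\ge K .
\end{equation}
In that case $|\psi|<K$ for all $\psi\in\T$.

A \emph{witness} is a pair $\phi\prec\chi$ with $|\chi|=|\phi|+\mu$ and $I_\chi\ge I_\phi/M$. It \emph{starts} at $\phi$ and \emph{covers} the $\mu$ nodes $\omega$ with $\phi\preceq\omega\prec\chi$. A node is \emph{heavy} if a witness starts there, and \emph{light} otherwise. We partition $\T$ into connected \emph{blocks}. The root $\epsilon$ and every light node of $\T$ is the root of a block, and every other node of $\T$ belongs to the block of its parent.

For $\psi\in\T$ let $\cH_\psi$ be the set of heavy nodes in those blocks whose root $\rho$ satisfies $\rho\preceq\psi$. It contains all heavy $\phi\preceq\psi$. We cover $\cH_\psi$ greedily: take an uncovered node of $\cH_\psi$ of least depth, add a witness starting there, and repeat, breaking ties lexicographically. Let $m_\psi$ be the number of witnesses used. Then
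\[
|\cH_\psi|\le m_\psi\mu,\qquad\text{and $\cH_\psi$ has at most $m_\psi$ nodes of any given depth.}
\]

\begin{lemma}\label{wit}
For fixed nodes $\phi\preceq\psi$ with $|\psi|<K$ and for $0\le m\le m_0$,
\[
\E\Big[\frac{I_\psi}{I_\phi}\one\{\psi\in\T,\ m_\psi\ge m\}\Big]\le2^{|\phi|-|\psi|}\,e^{-m\mu(\ell_2-3\ell_3)} .
\]
In particular, it is almost certain that
\begin{equation}\label{fewwit}
m_\psi<m_0\quad\text{for all }\psi\in\T .
\end{equation}
\end{lemma}

\begin{proof}
The chosen witnesses cover disjoint sets. Indeed, an earlier witness starts no deeper than the current starting node, so it could only enter the subtree of that node by covering it.

Each starting node is $\epsilon$, or a child of some $\omega\preceq\psi$, or a child of a node covered earlier. So for each of the first $m$ witnesses there are at most $1+2K+2m_0\mu\le\ell^2$ possible starting nodes, and then $2^\mu$ possible end nodes.

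Weight $\PP$ by the probability density $2^{|\psi|-|\phi|}I_\psi/I_\phi$. Under the new measure the $\eta_\omega$ are still independent, with densities at most $2$. Under $\PP$, the variable $\log(I_\omega/I_\chi)$ is $\mathrm{Gamma}(\mu)$ distributed when $\omega\prec\chi$ and $|\chi|=|\omega|+\mu$. So under the new measure a given pair is a witness with probability at most $2^\mu(\log M)^\mu/\mu!$. These events are independent for pairs covering disjoint sets. The bound follows, because $\log\mu\ge\ell_2-2\ell_3$ gives
\[
\ell^2\,4^\mu\frac{(\log M)^\mu}{\mu!}\le\ell^2\Big(\frac{16e\,\ell_3}{\mu}\Big)^\mu\le e^{-\mu(\ell_2-3\ell_3)} .
\]
For \eqref{fewwit}, use \eqref{depth}, take $\phi=\psi$ and $m=m_0$, and sum over the fewer than $2^K$ nodes $\psi$.
\end{proof}

\subsection{Reduction to counting errors}\label{s:red}
Let $B$ be any Brownian bridge independent of $\F$. It may depend on $(\widetilde U_i)$. For a finite union of intervals $A$, with Lebesgue measure $|A|$, put
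\[
N_A:=\#\{i\le n:\widetilde U_i\in A\},\quad\lambda_A:=n|A|,\quad W_A:=\sqrt n\,B(A),\quad e_A:=N_A-\lambda_A-W_A .
\]
We abbreviate the index $A_\phi$ to $\phi$, and set $T_\psi:=\sum_{\phi\preceq\psi}e_\phi$.

\begin{proposition}\label{red}
It is almost certain that $\sup_\alpha|\Delta_n(G^B)_\alpha-T_{\psi(\alpha)}|=O(r_n/\ell_2)$.
\end{proposition}

\begin{proof}
We work on the events \eqref{depth} and \eqref{fewwit}. We have
\[
\Delta_n(G^B)_\alpha=\sum_{\phi:\,\alpha\in A_\phi}(S_{\phi,n}-\lambda_\phi-W_\phi),\qquad S_{\phi,n}=\#\{i\le n:\phi\prec\phi_i\}.
\]

\emph{Nodes outside $\T$.} Let $A_c$ be the cell containing $\alpha$, and sum over the nodes $\phi\succeq c$ on the path of $\alpha$. At most $N_c$ of the $S_{\phi,n}$ are nonzero, and each is at most $N_c$. As $\lambda_c\le1$, we have $\PP(N_c\ge x\mid\F)\le1/x!$ for integers $x$. There are at most $2^K$ cells, so it is almost certain that $\max_cN_c=O(\ell/\ell_2)$. The $S_{\phi,n}$ then sum to $O(r_n/\ell_2)$.

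By \eqref{depth}, the $\lambda_\phi$ sum to at most $K+1$. By the Gaussian tail bound, it is almost certain that $|W_\phi|\le2\sqrt{(K+|\phi|)\lambda_\phi}$ for all nodes $\phi$. By \eqref{depth} again, the $|W_\phi|$ then sum to $O(\ell^{3/2})$.

\emph{Nodes in $\T$.} If $\widetilde U_i\in A_\phi$, then $\phi\prec\phi_i$ or $\phi_i\preceq\phi$. Hence
\[
0\le N_\phi-S_{\phi,n}\le Q_\phi:=\#\{\chi\preceq\phi:Y_\chi\in A_\phi\}.
\]
It remains to bound $\sum_{\phi\preceq\psi}Q_\phi$ for $\psi\in\T$. Let $\psi_0\prec\dots\prec\psi_k=\psi$ be the path to $\psi$, and put
\[
y_j:=-\log I_{\psi_j},\qquad E_i:=\max\{y_j-y_i: i\le j\le k,\ Y_{\psi_i}\in A_{\psi_j}\}.
\]
By Lemma \ref{pert}, given $\F$ the $E_i$ are independent and $\PP(E_i\ge x\mid\F)\le e^{-x}$. So $\sum_iE_i>4K$ has conditional probability at most $2^Ke^{-2K}$. It is therefore almost certain that $\sum_iE_i\le4K$ for every $\psi\in\T$.

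Call an index $j$ \emph{crowded} if $j\ge\mu$ and $y_j-y_{j-\mu}\le\log M$. Then $\psi_{j-\mu}$ is heavy, so at most $m_0\mu$ indices are crowded. Since $\log M\ge1$, a closed interval of length one contains at most $\mu$ values $y_j$ with $j$ not crowded. Thus
\[
\sum_{j\text{ not crowded}}Q_{\psi_j}\le\sum_i\#\{j\text{ not crowded}:y_i\le y_j\le y_i+E_i\}\le\mu\sum_i(1+E_i)\le5\mu K .
\]
Moreover, for every $j$,
\begin{align*}
Q_{\psi_j}&\le\#\{i\le j:y_j-y_i\le\ell_2\}+\#\{i:E_i>\ell_2\}\\
&\le m_0\mu+\mu(\ell_2+1)+4K/\ell_2=O(\ell/\ell_2).
\end{align*}
So the crowded indices contribute $O(\ell^2/\ell_2^2)$ as well.
\end{proof}

\subsection{The coupling and the proof of Theorem \ref{tail}}\label{s:coup}
We condition on $\F$. An \emph{exit} of a block is a node outside the block whose parent is in the block. It is the root of another block or an element of $\partial\T$. A block with root $\rho$ and $b$ nodes has $b+1$ exits. List them as $c_1,\dots,c_{b+1}$ in order of \emph{nonincreasing depth}, with ties broken lexicographically, and put
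\[
v_i:=A_{c_i}\cup\dots\cup A_{c_{b+1}},\qquad\text{so that }v_1=A_\rho .
\]
The sets $v_1,\dots,v_b$ are the \emph{splits} of the block. The split $v=v_i$ has the two \emph{parts} $v':=A_{c_i}$ and $v'':=v_{i+1}$. The splits of all blocks together form a binary hierarchy of subsets of $[0,1]$, whose leaves are the cells. For a split $v$ put
\[
p_v:=1-q_v:=\frac{|v'|}{|v|},\qquad h_v:=\frac{\one_{v'}}{\lambda_{v'}}-\frac{\one_{v''}}{\lambda_{v''}},\qquad\xi_v:=\frac{W_{v'}-p_vW_v}{\sqrt{\lambda_vp_vq_v}} .
\]
The functions $\sqrt{\lambda_vp_vq_v}\,h_v$ have mean zero and are orthonormal in $L_2(n\,dx)$, and $\xi_v$ is the integral of this function against $\sqrt n\,dB$. So the $\xi_v$ are independent and standard normal, given $\F$.

We now construct the data from $B$. Put $N_{[0,1]}:=n$ and, recursively,
\[
N_{v'}:=X_{N_v,p_v}(\xi_v),\qquad N_{v''}:=N_v-N_{v'} .
\]
Given $\F$, the resulting cell counts are multinomial with parameters $n$ and $(I_c)_{c\in\partial\T}$. Using fresh randomness, draw $(\widetilde U_i)$ from the law of an independent uniform sequence conditioned on these counts for its first $n$ terms. Then $(\widetilde U_i)$ is independent of $\F$ and has the right law, and Lemma \ref{pert} provides the keys. The construction does not depend on $s$.

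The error created at the split $v$ is $\delta_v:=e_{v'}-p_ve_v$. By Lemma \ref{tus},
\begin{equation}\label{local}
\delta_v=\kappa_v+\sqrt{p_vq_v}\,a_v\xi_v,\quad\text{where } a_v:=\sqrt{N_v}-\sqrt{\lambda_v},\quad-1-\frac{p_v}4\xi_v^2\le\kappa_v\le1+\frac14\xi_v^2 .
\end{equation}
As $e_{[0,1]}=W_{[0,1]}=0$, induction shows that for every split or cell $v$ and every $x\in v$,
\begin{equation}\label{haar}
\frac{e_v}{\lambda_v}=\sum_{u\supsetneq v}\delta_uh_u(x),\qquad\frac{W_v}{\lambda_v}=\sum_{u\supsetneq v}\sqrt{\lambda_up_uq_u}\,\xi_uh_u(x).
\end{equation}

For $\psi\in\T$ let $\cS_\psi$ be the set of splits of the blocks with root $\rho\preceq\psi$. With any split it contains all larger splits of the hierarchy. The function $f_\psi:=\sum_{\phi\preceq\psi}\one_{A_\phi}$ is constant on cells and on splits outside $\cS_\psi$. Write $\langle f\rangle_A$ for the average of $f$ over $A$. Integrating the first identity in \eqref{haar}, for cells, against $f_\psi\,n\,dx$ gives
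\begin{equation}\label{expand}
T_\psi=\sum_{v\in\cS_\psi}b_v\delta_v,\qquad b_v:=\langle f_\psi\rangle_{v'}-\langle f_\psi\rangle_{v''}.
\end{equation}

The next lemma is deterministic. Its proof uses the maximal function argument behind the Carleson embedding theorem.

\begin{lemma}\label{carl}
Let $\psi\in\T$, $\Xi_\psi:=\sum_{v\in\cS_\psi}\xi_v^2$ and $\Theta_\psi:=\sum_{v\in\cS_\psi}|\delta_v|$. Then
\[
\Theta_\psi\le2|\cS_\psi|+11\,\Xi_\psi,\qquad\max_{v\in\cS_\psi}a_v^2\le2\Theta_\psi+2\Xi_\psi .
\]
\end{lemma}

\begin{proof}
We drop the index $\psi$, and all sums run over $\cS$. Comparing both $\sqrt{N_v}$ and $\sqrt{\lambda_v}$ with $\sqrt{(\lambda_v+W_v)^+}$ gives
\begin{equation}\label{av}
|a_v|\le\sqrt{|e_v|}+|W_v|/\sqrt{\lambda_v}.
\end{equation}
Let $F:=\sum_u\sqrt{\lambda_up_uq_u}\,\xi_uh_u$ and $F^*(x):=\max\{|\langle F\rangle_v|:x\in v\in\cS\}$. Then $\int F^2n\,dx=\Xi$, and $\langle F\rangle_v=W_v/\lambda_v$ for $v\in\cS$ by \eqref{haar}. Hence $W_v^2/\lambda_v\le\Xi$. Also $|e_v|\le\Theta$ by \eqref{haar}. This proves the second claim.

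For $v=v_i\in\cS$ let $v^*:=v''$ if $c_i\preceq\psi$, and $v^*:=v'$ otherwise. Among the exits of the blocks with root $\rho\preceq\psi$, those not on the path to $\psi$ have pairwise disjoint intervals. Every $v^*$ is a union of such intervals, and each of them is used at most once in a set $v^*=v'$ and at most once in a set $v^*=v''$. So $\sum_v\one_{v^*}\le2$. Furthermore $p_vq_v\lambda_v\le\lambda_{v^*}$. Doob's $L_2$ inequality now gives
\[
\sum_vp_vq_v\frac{W_v^2}{\lambda_v}\le\sum_v\lambda_{v^*}\langle F\rangle_v^2\le2\int(F^*)^2n\,dx\le8\Xi .
\]
In the same way, \eqref{haar} and $\int|h_u|\,n\,dx=2$ give
\[
\sum_vp_vq_v|e_v|\le2\int\sum_u|\delta_u||h_u|\,n\,dx=4\Theta .
\]
By \eqref{local}, \eqref{av} and the Cauchy--Schwarz inequality,
\[
\Theta\le|\cS|+\tfrac14\Xi+\sqrt\Xi\big(\sqrt{4\Theta}+\sqrt{8\Xi}\big)\le|\cS|+\tfrac12\Theta+\tfrac{21}4\Xi .\qedhere
\]
\end{proof}

On the events \eqref{depth} and \eqref{fewwit} we have $|\cS_\psi|\le K+m_0\mu\le2K$. Since $\E e^{\xi_v^2/4}=\sqrt2$, the conditional probability of $\Xi_\psi>8K$ is then at most $2^Ke^{-2K}$. So it is almost certain that for all $\psi\in\T$
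\begin{equation}\label{good}
\Xi_\psi\le8K,\qquad\Theta_\psi=O(\ell),\qquad\max_{v\in\cS_\psi}a_v^2=O(\ell).
\end{equation}

\begin{lemma}\label{coef}
Assume \eqref{depth}. Let $\psi\in\T$ and let $c$ be an exit of a block with root $\rho\preceq\psi$. Then $g_c:=\langle f_\psi\rangle_{A_c}-|\rho|$ satisfies
\[
0\le g_c\le\min\{|c|-|\rho|,\ 1+m_\psi\mu\}+2\mu .
\]
\end{lemma}

\begin{proof}
We have $g_c=\sum_{\rho\preceq\phi\preceq\psi}|A_\phi\cap A_c|/I_c$. The nodes $\phi\prec c$ in this sum contribute one each. They lie in the block, so all of them except $\rho$ are in $\cH_\psi$. This accounts for the minimum. Nodes $\phi\succeq c$ occur only if $c\in\T$, and then $c$ is light. The first $\mu$ of them contribute at most one each, and the others at most $1/M$ each. Finally, $K/M\le\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tail}]
On the events \eqref{depth} and \eqref{fewwit}, Lemma \ref{coef} gives $|b_v|\le(m_0+3)\mu=O(\ell/\ell_2)$. By \eqref{expand} and \eqref{good}, it is almost certain that $\max_{\psi\in\T}|T_\psi|=O(r_n)$. Proposition \ref{red} completes the proof, with $G^{(n)}=G^B$.
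\end{proof}

\subsection{Proof of Theorem \ref{main}(i)}\label{s:up}
We first show that the error of the coupling above lies essentially in $[0,r_n/8]$, and that it rarely exceeds $r_n/16$. We then shift the Gaussian process by $r_n/16$ near the rare places.

Call an exit $c$ of a block with root $\rho$ \emph{deep} if $|c|>|\rho|+\mu$. Call the split $v_i$ deep if $c_i$ is deep. Let $\cD_\psi$ be the set of deep splits in $\cS_\psi$. The parent of a deep exit is heavy, so $|\cD_\psi|\le2m_\psi\mu$. The root $\epsilon$ is heavy with probability at most $(2\log M)^\mu/\mu!=o(1)$.

\begin{proposition}\label{onesided}
Assume \eqref{depth}, \eqref{fewwit} and \eqref{good}, and that $\epsilon$ is light. Then for all $\psi\in\T$,
\[
-O(r_n/\ell_2)\le T_\psi\le\frac{m_\psi\mu}4\sum_{v\in\cD_\psi}\xi_v^2+O(r_n/\ell_2).
\]
\end{proposition}

\begin{proof}
Consider a block with root $\rho\preceq\psi$. Each deep exit descends from a node of the block at depth $|\rho|+\mu$. There are at most $m_0$ such nodes, and each has length less than $I_\rho/M$ because $\rho$ is light. So the deep exits have total length at most $m_0I_\rho/M\le I_\rho/2$. They are split off first, so $|v|\ge|v''|\ge I_\rho/2$ for every deep split $v$ of the block. The $p_v$ of these splits therefore sum to at most $2m_0/M$. A block with a deep exit contains at least $\mu$ nodes of $\cH_\psi$, so at most $m_0$ blocks contribute. Hence
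\begin{equation}\label{sump}
\sum_{v\in\cD_\psi}p_v\le2m_0^2/M=O(\ell_2^{-2}).
\end{equation}

If $v\in\cS_\psi$ is not deep, it contains no deep exit of its block, and Lemma \ref{coef} gives $|b_v|\le3\mu$. If $v=v_i$ is deep, the same lemma gives
\[
0\le\langle f_\psi\rangle_{v''}-|\rho|\le3\mu+\frac{2m_0}M(m_0+3)\mu\le4\mu .
\]
So $d_v:=\min\{g_{c_i},m_\psi\mu\}\in[0,m_\psi\mu]$ satisfies $|b_v-d_v|\le4\mu$. By \eqref{expand} and \eqref{good},
\[
T_\psi=\sum_{v\in\cD_\psi}d_v\delta_v+O(\mu\ell).
\]
We insert \eqref{local}. By the Cauchy--Schwarz inequality, \eqref{good} and \eqref{sump},
\[
\sum_{v\in\cD_\psi}\sqrt{p_v}\,|a_v\xi_v|=O(\ell/\ell_2),\qquad\sum_{v\in\cD_\psi}(1+p_v\xi_v^2)=O(\ell/\ell_2).
\]
Since $0\le d_v\le m_\psi\mu=O(\ell/\ell_2)$, both bounds follow.
\end{proof}

To make room for the shift, we take the bridge in Section \ref{s:coup} to be
\[
B=\sqrt{1-\ell^{-2}}\,B'+\ell^{-1}B'',
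\]
where $B'$, $B''$ and $\F$ are independent and $B'$, $B''$ are Brownian bridges. Let $\xi'_v$ and $\xi''_v$ be the coefficients of $B'$ and $B''$, defined like $\xi_v$. Put
\[
Z_\psi:=m_\psi\mu\ell_2+\frac12\sum_{v\in\cD_\psi}(\xi_v')^2\qquad\text{if }\psi\in\T,\ |\psi|<K,\ m_\psi<m_0,
\]
and $Z_\psi:=0$ for all other nodes. The first bound in \eqref{good} is almost certain for $\xi'$ and $\xi''$ too, and then $\sum_{\cD_\psi}\xi_v^2\le\sum_{\cD_\psi}(\xi'_v)^2+O(1)$. Apply $xy\le(x+y)^2/4$ to the two summands of $Z_\psi$. Propositions \ref{red} and \ref{onesided} show that, with probability $1-o(1)$,
\begin{equation}\label{range}
-O(r_n/\ell_2)\le\Delta_n(G^B)_\alpha\le\frac{Z_{\psi(\alpha)}^2}{8\ell_2}+O(r_n/\ell_2)\qquad\text{for all }\alpha .
\end{equation}

\begin{lemma}\label{budget}
There is a constant $C_1\ge1$ such that for fixed $\phi\preceq\psi$ and $0<x\le2\ell$,
\[
\E\Big[\frac{I_\psi}{I_\phi}\one\{Z_\psi\ge x\}\Big]\le2^{|\phi|-|\psi|}e^{-x+C_1\ell\ell_3/\ell_2}.
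\]
Consequently, for fixed $\phi$,
\begin{equation}\label{count}
\E\big[I_\phi^{-1}\,\#\{\psi\succeq\phi:Z_\psi\ge x\}\big]\le nKe^{-x+C_1\ell\ell_3/\ell_2}.
\end{equation}
\end{lemma}

\begin{proof}
A standard normal $\xi$ has $\E\exp((1-1/\ell_2)\xi^2/2)=\sqrt{\ell_2}$, and $|\cD_\psi|\le2m_\psi\mu$. So on the event $\{\psi\in\T,\ m_\psi=m\}$,
\[
\PP(Z_\psi\ge x\mid\F)\le\ell_2^{m\mu}e^{-(1-1/\ell_2)(x-m\mu\ell_2)}\le e^{-x+2\ell/\ell_2+m\mu(\ell_2+\ell_3)} .
\]
Multiply by the bound of Lemma \ref{wit}, sum over $m<m_0$, and use $m_0\mu=O(\ell/\ell_2)$. For \eqref{count}, note that $Z_\psi>0$ implies $nI_\psi>1$ and $|\psi|<K$, and sum over $\psi$.
\end{proof}

Call $\psi$ \emph{bad} if $Z_\psi\ge\ell/\sqrt2$. Let $k_0$ be the largest integer with $2^{k_0}\le n^{1/3}$, and $t$ the least integer with $2^t\ge\ell^3$. Let $\cB$ be the set of nodes $\phi$ of depth $k_0$ such that some $\psi\succeq\phi$ is bad. Let $\cA$ be the set of proper prefixes of nodes in $\cB$.

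\begin{lemma}\label{sparse}
With probability $1-o(1)$, all of the following hold:
\begin{enumerate}[(a)]
\item $\max_\psi Z_\psi\le\ell(1+2C_1\ell_3/\ell_2)$;
\item no node of depth less than $k_0$ is bad;
\item $|\cB|\le n^{0.3}$;
\item $\sum_{\phi\in\cA}1/I_\phi\le n^{0.63}$;
\item $I_{\phi\chi}\ge n^{-0.35}I_\phi$ whenever $|\phi|<k_0$ and $|\chi|=t+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
All parts follow from Markov's inequality. Note that $1-1/\sqrt2<0.293$. For (a) and (c), use \eqref{count} with $\phi=\epsilon$. For (b), Lemma \ref{budget} with $\phi=\psi$ bounds the expected number of such nodes by $n^{1/3-1/\sqrt2+o(1)}$. For (d), sum \eqref{count} over $|\phi|<k_0$, which bounds the expectation by $n^{1/3+0.293}$. For (e), $\E(I_{\phi\chi}/I_\phi)^{-0.99}=100^{t+1}$. So the failure probability is at most $n^{1/3}200^{t+1}n^{-0.3465}=o(1)$.
\end{proof}

\begin{lemma}\label{shift}
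There is a step function $w$ on $[0,1]$, determined by $\F$ and $B'$, with $\int w=0$ and the following property. On the events of \eqref{depth} and Lemma \ref{sparse}, we have $\int w^2\le k_0n^{0.98}$ and, uniformly in $\alpha$,
\[
\zeta(\alpha):=\sum_{k\ge0}\int_{A_{\phi(\alpha,k)}}w=\one\{\phi(\alpha,k_0)\in\cB\}+O(1/\ell).
\]
\end{lemma}

\begin{proof}
For $|\phi|\le k_0$ let $\nu_\phi$ be the proportion of the nodes $\chi\succeq\phi$ of depth $k_0$ that lie in $\cB$. Put $\gamma_\phi:=(\nu_{\phi0}-\nu_{\phi1})/2$ and $\sigma_\phi:=\one_{A_{\phi0}}-\one_{A_{\phi1}}$. Telescoping along the path of $\alpha$ gives
\begin{equation}\label{tele}
\one\{\phi(\alpha,k_0)\in\cB\}=\nu_\epsilon+\sum_{\phi\in\cA}\gamma_\phi\sigma_\phi(\alpha),
\end{equation}
and $\nu_\epsilon\le2n^{-1/30}$ by (c). Define
\[
w_\phi:=2^{-t}\sum_{|\chi|=t}\Big(\frac{\one_{A_{\phi0\chi}}}{I_{\phi0\chi}}-\frac{\one_{A_{\phi1\chi}}}{I_{\phi1\chi}}\Big),\qquad w:=\frac12\sum_{\phi\in\cA}\gamma_\phi w_\phi .
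\]
Each $w_\phi$ has integral zero and is supported on $A_\phi$, and $\int w_\phi^2\le n^{0.35}/I_\phi$ by (e). A point lies in at most $k_0$ of these supports. So (d) gives $\int w^2\le k_0n^{0.98}$.

Let $\phi\in\cA$. The integral of $w_\phi$ over $A_{\phi(\alpha,k)}$ vanishes if $\alpha\notin A_\phi$ or $k\le|\phi|$. For $\alpha\in A_\phi$ and $k=|\phi|+1+i$ with $0\le i\le t$, it equals $2^{-i}\sigma_\phi(\alpha)$. For larger $k$ it equals $2^{-t}\sigma_\phi(\alpha)I_{\phi(\alpha,k)}/I_\omega$, where $\omega:=\phi(\alpha,|\phi|+1+t)$. By (d) and (e) we have $I_\omega\ge1/n$. By \eqref{depth}, these last ratios therefore sum to at most $K+1$. Hence
\[
\sum_{k\ge0}\int_{A_{\phi(\alpha,k)}}w_\phi=2\sigma_\phi(\alpha)+O(2^{-t}K)\one_{A_\phi}(\alpha).
\]
Sum over $\phi\in\cA$ and use \eqref{tele} and $2^{-t}Kk_0=O(1/\ell)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i)]
Put $u(x):=\frac{r_n}{16\sqrt n}\int_0^xw$ and condition on $\F$ and $B'$. Then $u$ is deterministic with $u(0)=u(1)=0$, while $B''$ is a Brownian bridge. By the Cameron--Martin formula, the total variation distance between the laws of $B''+\ell u$ and $B''$ is at most
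\[
\ell\Big(\int(u')^2\Big)^{1/2}=\frac{\ell r_n}{16\sqrt n}\Big(\int w^2\Big)^{1/2}.
\]
On the event of Lemma \ref{shift} this is at most $n^{-0.01+o(1)}$. A conditional maximal coupling therefore yields a Brownian bridge $B'''$, independent of $\F$ and $B'$, with $\PP(B'''=B''+\ell u)\to1$.

Let $B^*:=\sqrt{1-\ell^{-2}}\,B'+\ell^{-1}B'''$. This is a Brownian bridge independent of $\F$, so $G^{(n)}:=G^{B^*}$ is a version of $G_\infty$. The keys are still those constructed from $B$. With probability $1-o(1)$ we have $B^*=B+u$, and then
\[
\Delta_n(G^{(n)})=\Delta_n(G^B)-\frac{r_n}{16}\,\zeta .
\]
We now use \eqref{range} and Lemmas \ref{sparse} and \ref{shift}, and ignore errors of order $r_n\ell_3/\ell_2$. If $\phi(\alpha,k_0)\in\cB$, then $\Delta_n(G^B)_\alpha\in[0,r_n/8]$ by (a), and $r_n/16$ is subtracted. If $\phi(\alpha,k_0)\notin\cB$, then $\psi(\alpha)$ is not bad, by (b). So $\Delta_n(G^B)_\alpha\in[0,r_n/16]$, and nothing is subtracted. In both cases $|\Delta_n(G^{(n)})_\alpha|\le r_n/16+O(r_n\ell_3/\ell_2)$.
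\end{proof}

\subsection{Proof of Theorem \ref{main}(ii)}\label{s:low}
A count is nonnegative, whereas its Gaussian counterpart $\lambda_A+W_A$ need not be. This obstruction is used in \cite{PB} for the uniform empirical process. We amplify it along a run of pivots.

Let $G^B$ be any version. After extending the space, write $B(x)=\mathsf W(x)-x\mathsf W(1)$ with a Brownian motion $\mathsf W$ independent of $\F$.

Let $\mathcal M$ be the set of minimal nodes $c$ with $nI_c\le\ell^2$. Their intervals partition $[0,1]$. Suppose $nI_\phi>\ell^2$ and $x\le\ell^2$. Given $I_\phi$, the children $c$ of $\phi$ with $nI_c\le x$ have expected total length $x^2/(n^2I_\phi)$. Compare $x=\ell$ with $x=\ell^2$ and sum over $\phi$. This shows that the $c\in\mathcal M$ with $nI_c\le\ell$ have expected total length $\ell^{-2}$. So with probability $1-o(1)$, at least $n/(2\ell^2)$ nodes $c\in\mathcal M$ satisfy $\ell\le nI_c\le\ell^2$.

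Condition on $\mathcal M$ and on the ratios $\eta$ strictly above it. The remaining ratios are independent and uniform. Put $d:=\lfloor\ell/(2\ell_2)\rfloor-1$ and $z:=\sqrt{\ell(1-1/\ell_2)}$. For a node $c$ as above let $\chi_i:=c\,0^{i+1}$ for $0\le i\le d$, and let
\[
\Gamma_c:=\sqrt n\sum_{i=1}^d\mathsf W(A_{\chi_i}).
\]
Call $c$ \emph{successful} if
\begin{enumerate}[(1)]
\item $(1-1/\ell_2)\ell/4\le\lambda_{\chi_0}\le\ell/4$;
\item $\eta_{\chi_i}\ge1-1/\ell$ for $0\le i\le d$;
\item $\Gamma_c\le-z\Var(\Gamma_c\mid\F)^{1/2}$.
\end{enumerate}
The intervals $A_c$ are disjoint, so successes are conditionally independent. Each has probability at least
\[
\frac1{4\ell\ell_2}\cdot\ell^{-(d+1)}\cdot\Phi(-z)\ge\frac{e^{\ell/(2\ell_2)}}{n\ell^3}.
\]
Hence, with probability $1-o(1)$, some $c$ is successful and $|\mathsf W(1)|\le\ell$.

For this $c$ we have $(1-2/\ell_2)\ell/4\le\lambda_{\chi_i}\le\ell/4$ for all $i$, and $\Var(\Gamma_c\mid\F)\ge d^2\lambda_{\chi_d}$. Thus $\Gamma_c\le-\frac12d\ell(1-2/\ell_2)$. Also $\sum_{i=1}^dW_{\chi_i}=\Gamma_c+O(\ell^3/\sqrt n)$. Since $N_{\chi_i}\ge0$,
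\[
T_{\chi_d}-T_{\chi_0}\ge-\sum_{i=1}^d(\lambda_{\chi_i}+W_{\chi_i})\ge\frac{d\ell}4\Big(1-\frac4{\ell_2}\Big)-1=\frac{r_n}8-O(r_n/\ell_2).
\]
By (1) and (2), $\chi_i\in\T$ and $\lambda_{\chi_i1}\le1/4$. So $\psi(\alpha)=\chi_i$ for $\alpha\in A_{\chi_i1}$. By Proposition \ref{red}, with probability $1-o(1)$ two values of $\Delta_n(G^B)$ differ by at least $r_n/8-O(r_n/\ell_2)$. One of them has modulus at least $r_n/16-O(r_n/\ell_2)$. \qed

\subsection{Proofs of Corollary \ref{rates} and Theorem \ref{lil}}\label{s:rest}

\begin{proof}[Proof of Corollary \ref{rates}]
(i) The lower bound follows from Theorem \ref{main}(ii). By \eqref{moments} and $S_{\alpha,n}\le n^2$, every version satisfies $\E\|\Delta_n(G)\|^{2p}=O(n^{4p})$. Theorem \ref{tail} with $s=4p$ and the Cauchy--Schwarz inequality give $\E\|\Delta_n(G^{(n)})\|^p=O(r_n^p)$.

(ii) By Theorem \ref{tail} with $s=3$ and Markov's inequality, $\PP(\|\Delta_n(G^{(n)})\|>C_3r_n\mid\F)\le1/n$ outside an event of probability $O(n^{-2})$. In that case the Prokhorov distance is at most $C_3r_n/\sqrt n$. Apply the Borel--Cantelli lemma.

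(iii) The upper bound follows from (i). For the lower bound, $f\mapsto f(0)$ is $1$-Lipschitz for $\dsk$. The variable $S_{0,n}$ is the cost of selecting the minimum, with mean $2n-2\sum_{i\le n}1/i$, see \cite{Kn} and \cite[Section 3]{FM}. Moreover $\E S_0=\sum_k2^{-k}=2$. So $\E G_{0,n}\le-2\log n/\sqrt n$, while $G_\infty$ is centred.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lil}]
By \cite[Theorem 4]{KMT}, see also \cite{CL}, one can construct independent uniform variables $\widetilde U_i$ together with independent Brownian bridges $B_i$ such that almost surely
\[
\sup_{x\in[0,1]}\Big|\#\{i\le n:\widetilde U_i\le x\}-nx-\sum_{i=1}^nB_i(x)\Big|=O(\ell^2).
\]
Take $(\eta_\phi)$ independent of all these, and define the keys by Lemma \ref{pert}. With $B=n^{-1/2}\sum_{i\le n}B_i$ we have $\sup_\phi|e_\phi|=O(\ell^2)$ almost surely. On the event \eqref{depth}, each $T_\psi$ with $\psi\in\T$ has at most $K$ terms. Proposition \ref{red} with $s=2$ and the Borel--Cantelli lemma give the first claim.

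Given $\F$, the $G^{B_i}$ are independent, identically distributed, centred Gaussian vectors in a separable Banach space, the closed span of the $\one_{A_\phi}$ under $\|\cdot\|$. For such vectors, $\limsup_n\|\sum_{i\le n}G^{B_i}\|/\sqrt{2n\log\log n}$ almost surely equals the largest standard deviation of a linear functional of norm at most one \cite[Chapter 8]{LT}. The point evaluations form a norming set, so this value is $\sup_\alpha\Sigma_{\alpha,\alpha}^{1/2}$.
\end{proof}

\end{document}
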